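\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\Khat}{\widehat K}
\newcommand{\Hh}{\widehat H}
\newcommand{\R}{\mathbb R}
\newcommand{\Imag}{\operatorname{Im}}
\newtheorem{result}{Result}

\begin{document}

\title{Exact Metric and Trajectory Response of Phase Perturbations\\ in Bohmian Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esc\'orcio and Velten described Bohmian phase perturbations by an effective metric with a dispersive correction, and left open whether such perturbations reach the occupied configuration. We prove that, in a static potential, a smooth perturbation of the state immediately deflects almost every trajectory that starts where the perturbation is absent. This holds at first order and at finite amplitude, so no Lorentzian metric on spacetime confines its influence. We also bound the deflection by the overlap between the perturbation and the background, with constants independent of the number of particles, and prove that the linearized equations give the true first-order displacement. These two results allow nodes and Coulomb singularities and need only two square-integrable derivatives of the wave function, a class in which we show that the equivariant Bohmian flow exists and is unique. With one additional coordinate, the perturbations obey a Klein--Gordon equation with no dispersive correction. For the free Gaussian packet in $N$ dimensions, the earlier homogeneous equation holds on a space of real dimension exactly $2N+2$.
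\end{abstract}

\maketitle

\section{Introduction}

Small disturbances of a fluid often obey a wave equation in a curved effective spacetime, whose light cones decide which regions a disturbance can influence \cite{Unruh}. In a quantum fluid this description is approximate, because the quantum potential turns the coefficients of the wave equation into operators \cite{BLV}. The difference matters in de Broglie--Bohm mechanics \cite{Bohm}, where the gradient of the phase is the velocity of the actual configuration.

Esc\'orcio and Velten \cite{EV} recently obtained the equation
\begin{equation}
 \Box_gS_1+\mathcal DS_1=\mathcal J_V \label{eq:EV}
\end{equation}
for the phase perturbation $S_1$. Here $g$ is an acoustic metric, $\mathcal D$ is a dispersive correction, and $\mathcal J_V$ is produced by a perturbation of the external potential. Their derivation needs a background without nodes, a local relation between the quantum potential and the background density, and the inverse of the linearized quantum potential. They show that $\mathcal DS_1=0$ for translations of a Gaussian packet. They leave open whether a perturbation can reach the occupied configuration and change the phase gradient there, and they point to the related problem of the coupling and decoupling of branches.

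These questions require control of the trajectories as functions of the wave function. The standard existence theorems, due to Berndl \emph{et al.}\ \cite{Berndl} and to Teufel and Tumulka \cite{TT}, treat a single, pointwise smooth wave function. In Ref.~\cite{Berndl} it lies in the domain of every power of the Hamiltonian. Recent treatments also use pointwise smoothness, obtained for example from more than $N/2+2$ square-integrable derivatives on an $N$-dimensional configuration space \cite{Fiber}. The general theory of rough flows does not apply directly, as noted in Ref.~\cite{MPS}, and the velocity is singular at nodes. Branches with small overlap are commonly argued to decouple \cite{DG}, but we know of no general estimate of the resulting error in the trajectories.

In this work we construct the Bohmian flow for wave functions with two square-integrable derivatives, in any dimension (Result~\ref{r:flow}). We bound the deflection caused by a perturbation of any size (Result~\ref{r:bound}) and justify the linearization in the presence of nodes (Result~\ref{r:linear}). We then answer the question of Ref.~\cite{EV}: remote perturbations of the state, and localized static perturbations of the potential, deflect almost every trajectory at once (Result~\ref{r:reach}). Finally, we find all perturbations of the Gaussian packet for which the dispersive correction vanishes (Result~\ref{r:gauss}).

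Several tools are borrowed. The additional coordinate is that of the Eisenhart--Duval lift \cite{Eisenhart,Duval}. The comparison of flows follows Crippa and De Lellis \cite{CDL}, with a dimension-free inequality of Ambrosio, Bru\`e and Trevisan \cite{ABT}, and differentiability in measure of rough flows goes back to Le Bris and Lions \cite{LBL}. The step that adapts these methods to nodes is Eq.~\eqref{eq:key}. The use of a lower bound on the energy to prove instantaneous spreading of a wave function is due to Masuda \cite{Masuda} and Hegerfeldt \cite{Heg}. Our treatment of a perturbed potential uses the method of Bukhgeim and Klibanov \cite{BK,BP}. Unique continuation was recently applied to a complementary problem, the recovery of a state from its density \cite{PRT}.

We begin with the exact propagation equation and its metric. We next study the flow and its response, then the arrival of remote perturbations, and end with the Gaussian packet.

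\section{Linearized quantum-potential operator and exact metric}
\label{sec:metric}

The configuration space is $\R^N$, with coordinates scaled so that all masses equal $m$. Let $\psi_0=\sqrt{\rho_0}\,e^{iS_0/\hbar}$ solve the Schr\"odinger equation with a real potential $V_0$. In this section we work where $\psi_0$ is smooth and nonzero, and put
\begin{equation}
 \mathbf v_0=\frac{\nabla S_0}{m},\qquad D_0=\partial_t+\mathbf v_0\cdot\nabla,\qquad
 Lf=\frac1{\rho_0}\nabla\cdot(\rho_0\nabla f).
\end{equation}
The linear variation of the quantum potential $Q=-\hbar^2\nabla^2\sqrt\rho/(2m\sqrt\rho)$ is then $\Khat\rho_1=-(\hbar^2/4m)L(\rho_1/\rho_0)$.

Let $\psi_\epsilon=\psi_0+\epsilon w_\epsilon$ be the solution with potential $V_0+\epsilon V_1$ and initial value $\psi_0(0)+\epsilon\psi_1(0)$. We write $w_0=\psi_1$ for the first-order perturbation. Since $2\nabla\psi_0/\psi_0=\nabla\ln\rho_0+2im\mathbf v_0/\hbar$, the ratio $u=\psi_\epsilon/\psi_0$ satisfies
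\begin{equation}
 i\hbar D_0u=-\frac{\hbar^2}{2m}Lu+\epsilon V_1u. \label{eq:u}
\end{equation}
At first order,
\begin{equation}
 i\hbar D_0\phi=-\frac{\hbar^2}{2m}L\phi+V_1,\qquad
 \phi=\frac{\psi_1}{\psi_0}=\frac{\rho_1}{2\rho_0}+\frac{iS_1}{\hbar}. \label{eq:phi}
\end{equation}
The real part is $D_0S_1+\Khat\rho_1+V_1=0$, and the imaginary part is the linearized continuity equation.

Introduce one more coordinate $\nu$ and the Lorentzian metric
\begin{equation}
 G=\rho_0^{2/N}\left(|dx-\mathbf v_0\,dt|^2+2\,dt\,d\nu\right). \label{eq:G}
\end{equation}
Its inverse is $\rho_0^{-2/N}(D_0\otimes\partial_\nu+\partial_\nu\otimes D_0+\sum_j\partial_j\otimes\partial_j)$, and $\sqrt{-G}=\rho_0^{1+2/N}$. The background continuity equation therefore gives $\Box_G=\rho_0^{-2/N}(2D_0\partial_\nu+L)$, and Eq.~\eqref{eq:phi} is equivalent to
\begin{equation}
 \Box_G\big(e^{im\nu/\hbar}\phi\big)=\frac{2m}{\hbar^2}\,\rho_0^{-2/N}e^{im\nu/\hbar}\,V_1. \label{eq:KG}
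\end{equation}
Unlike Eq.~\eqref{eq:EV}, this equation is local, has no dispersive term, and needs neither $\Khat^{-1}$ nor a relation $Q(\rho)$. The gradient of $\nu$ is the null field $\rho_0^{-2/N}D_0$, so the background trajectories at constant $\nu$ are null geodesics.

The substitution $\nu=\nu'+S_0/m$ shows that $G$ is conformal to the Eisenhart metric of the potential $V_0+Q$. Equation~\eqref{eq:KG} is thus an application of a known construction, and it does not by itself say how the trajectories respond. We now turn to that problem.

\section{Bohmian flow with an external classical potential}
\label{sec:flow}

Let $\|\cdot\|$ be the norm of $L^2(\R^N)$, and let $H^k$ denote the Sobolev spaces. We call a nonzero $\psi\in C([0,T];H^2)$ \emph{admissible} if, in the sense of distributions,
\begin{equation}
 \partial_t|\psi|^2+\nabla\cdot(|\psi|^2\mathbf v_\psi)=0,\qquad
 \mathbf v_\psi=\frac\hbar m\Imag\frac{\nabla\psi}{\psi},
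\end{equation}
with $\mathbf v_\psi=0$ at nodes. This includes every strong solution in $C([0,T];H^2)$ of a Schr\"odinger equation with a real potential, static or not.

The main example is a static $V_0$ that is bounded relative to the kinetic energy with relative bound less than one, as in all Coulomb systems \cite{Kato}. The Hamiltonian $\Hh$ is then bounded below and has domain $H^2$, so every nonzero state in its domain is admissible. Suppose also that $\psi_1(0)\in H^2$ and that $V_1$ is continuous in time with values in the functions having bounded derivatives up to second order. The Dyson series then converges in $H^2$, so that
\begin{equation}
 \psi_\epsilon\ \text{is admissible for small }\epsilon,\qquad
 w_\epsilon\to\psi_1\ \text{in }C([0,T];H^2). \label{eq:family}
\end{equation}

For $\|\psi\|=1$, a \emph{Bohmian ensemble} is a probability measure on absolutely continuous solutions of $\dot X_t=\mathbf v_\psi(t,X_t)$ under which $X_t$ has density $|\psi(t)|^2$ for every $t$. The superposition principle \cite[Theorem 8.2.1]{AGS} states that any weakly continuous probability solution of a continuity equation with $\iint\rho|\mathbf v|^2\,dx\,dt<\infty$ is represented in this way. Since $|\psi||\mathbf v_\psi|\le(\hbar/m)|\nabla\psi|$, an ensemble exists. The principle does not say that it is unique, or that the initial point determines the path.

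We shall need the following inequality. For a scalar or vector-valued $f\in H^1$ there is a function $M_f\geq0$ such that, for $x$ and $y$ outside a null set,
\begin{equation}
 |f(x)-f(y)|\le|x-y|\,[M_f(x)+M_f(y)],\qquad \|M_f\|\le6\|\nabla f\|. \label{eq:lusin}
\end{equation}
We repeat the argument of Ref.~\cite{ABT} in order to fix the constant. Let $P_s=e^{s\nabla^2}$, with kernel $p_s$, and let $F^*=\sup_{s>0}P_s|F|$. The Rota--Stein maximal inequality reads $\|F^*\|\le2\|F\|$ \cite{Stein}. For $\lambda\ge0$,
\[
 1-e^{-s\lambda}=\int_0^\infty k_s(r)\sqrt\lambda\,e^{-r\lambda}\,dr,\qquad
 k_s(r)=\frac{r^{-1/2}-1_{r>s}(r-s)^{-1/2}}{\sqrt\pi},
\]
and $\int|k_s|\,dr=4\sqrt{s/\pi}$. Hence, outside a null set, $|f-P_sf|\le4\sqrt{s/\pi}\,(\sqrt{-\nabla^2}f)^*$ for all $s$. Now take $s=|x-y|^2$ and $x_\theta=(1-\theta)x+\theta y$, with $0\le\theta\le1$. Then
\[
 p_s(x_\theta-z)=e^{\theta(1-\theta)/4}p_s(x-z)^{1-\theta}p_s(y-z)^\theta
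 \le e^{1/16}\,[(1-\theta)p_s(x-z)+\theta p_s(y-z)].
\]
Integrating $\nabla P_sf$ along the segment from $x$ to $y$ gives Eq.~\eqref{eq:lusin} with
\[
 M_f=\tfrac12e^{1/16}(\nabla f)^*+\tfrac4{\sqrt\pi}\big(\sqrt{-\nabla^2}f\big)^*,
\]
because $e^{1/16}+8/\sqrt\pi<6$. This formula is jointly measurable when $f$ also depends on time.

\subsection{Propagation of Two Ensembles}

Let $\psi$ and $\varphi=\psi+\chi$ be admissible, with $\|\psi\|=1$. We do not assume that $\chi$ is small or that $\varphi$ is normalized. Let $X_t$ and $Y_t$ be random trajectories of $\mathbf v_\psi$ and $\mathbf v_\varphi$, defined on a common measure space of total mass at most one. Assume that $X_0=Y_0$ and that, at every time,
\begin{equation}
 \text{law of }X_t\le|\psi(t)|^2dx,\qquad \text{law of }Y_t\le4|\varphi(t)|^2dx. \label{eq:laws}
\end{equation}
Almost every path then avoids the nodes, and any given null set of spacetime, at almost every time. We write $\langle\cdot\rangle$ for the integral over this measure space and $\|\cdot\|_P$ for its $L^2$ norm.

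At a fixed time, set $A=\psi(X)$, $B=\varphi(Y)$, $\mathbf A=\nabla\psi(X)$ and $\mathbf B=\nabla\varphi(Y)$. Define
\[
 (C,\mathbf k)=\begin{cases}(A,\ \mathbf B/B),&|A|\ge|B|,\\ (B,\ \mathbf A/A),&|A|<|B|.\end{cases}
\]
In both cases,
\begin{equation}
 \frac{\mathbf B}{B}-\frac{\mathbf A}{A}=\frac{\mathbf B-\mathbf A}{C}-\mathbf k\,\frac{B-A}{C}. \label{eq:key}
\end{equation}
The differences are now divided by the larger amplitude, which can be cancelled against the density of either trajectory. Indeed, Eq.~\eqref{eq:laws} gives, for every $F\in L^2$,
\begin{equation}
 \|F(X)/C\|_P\le\|F\|,\qquad \|F(Y)/C\|_P\le2\|F\|,\qquad
 \|\mathbf k\|_P\le\kappa\equiv\|\nabla\psi\|+2\|\nabla\varphi\|. \label{eq:cancel}
\end{equation}
No upper or lower bound on the densities is needed. In particular,
\begin{equation}
 \mu_f\equiv\frac{M_f(X)+M_f(Y)}{|C|}\quad\text{satisfies}\quad\|\mu_f\|_P\le18\|\nabla f\|. \label{eq:mu}
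\end{equation}

Write $B-A=\varphi(Y)-\varphi(X)+\chi(X)$, and likewise for the gradients. Using Eq.~\eqref{eq:lusin} and $|B-A|\le2|C|$, we find
\[
 \frac{|\mathbf B-\mathbf A|}{|C|}\le\mu_{\nabla\varphi}|Y-X|+\frac{|\nabla\chi(X)|}{|A|},\qquad
 \frac{|B-A|}{|C|}\le\mu_\varphi|Y-X|+\min\Big(2,\frac{|\chi(X)|}{|A|}\Big).
\]
Equation~\eqref{eq:key} then yields $|\dot Y-\dot X|\le b_1|Y-X|+b_2$, where
\[
 b_1=\frac\hbar m\big(\mu_{\nabla\varphi}+|\mathbf k|\mu_\varphi\big),\qquad
 b_2=\frac\hbar m\left[\frac{|\nabla\chi(X)|}{|A|}+|\mathbf k|\min\Big(2,\frac{|\chi(X)|}{|A|}\Big)\right].
\]
The Hessian and the Laplacian have the same $L^2$ norm. By the Cauchy--Schwarz inequality, $\int_0^T\langle b_1\rangle dt\le\Lambda$ and $\int_0^T\langle b_2\rangle dt\le\delta$, with
\begin{align}
 \Lambda&=\frac{18\hbar}{m}\int_0^T\big(\|\nabla^2\varphi\|+\kappa\|\nabla\varphi\|\big)\,dt, \label{eq:Lambda}\\
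 \delta&=\frac\hbar m\int_0^T\Big(\int|\psi||\nabla\chi|\,dx+\kappa\,\eta(t)\Big)dt,\qquad
 \eta(t)=\big\|\min(2|\psi|,|\chi|)\big\|. \label{eq:delta}
\end{align}
Thus $b_1$ and $b_2$ are integrable along almost every pair of paths, and Gronwall's inequality gives
\begin{equation}
 \sup_{t\le T}|Y_t-X_t|\le\exp\Big(\int_0^Tb_1\,dt\Big)\int_0^Tb_2\,dt. \label{eq:gronwall}
\end{equation}

We first apply this with $\varphi=\psi$. Given two Bohmian ensembles, possibly equal, draw an initial point $a$ from $|\psi(0)|^2$. Then draw $X$ and $Y$ independently from the two ensembles conditioned on $a$. Since $b_2=0$, Eq.~\eqref{eq:gronwall} gives $X=Y$ almost surely. Two independent random paths coincide almost surely only if their laws are the same point mass. This proves the following.

\begin{result}\label{r:flow}
Every normalized admissible wave function has exactly one Bohmian ensemble. It is given by a deterministic flow $a\mapsto X_t(a)$, defined for $|\psi(0)|^2$-almost every $a$.
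\end{result}

Whenever the classical flow of Refs.~\cite{Berndl,TT} exists, it defines a Bohmian ensemble and hence agrees with this flow. An unnormalized wave function has the flow of its normalized multiple.

Next let $X_t(a)$ and $Y_t(a)$ be the flows of $\psi$ and $\varphi$, and let $P=|\psi(0,a)|^2da$. Put
\[
 \Gamma=\{a:\ |\varphi(0,a)|\ge\tfrac12|\psi(0,a)|\}.
\]
The restriction of $P$ to $\Gamma$ satisfies Eq.~\eqref{eq:laws}. Outside $\Gamma$ we have $|\chi(0)|>|\psi(0)|/2$, so $P(\Gamma^c)\le4\eta(0)^2$. For $p,q\ge0$ one has $\ln(1+e^pq)\le p+q$. Equation~\eqref{eq:gronwall} therefore implies
\[
 \int_\Gamma\ln\Big(1+\delta^{-1}\sup_{t\le T}|Y_t-X_t|\Big)\,dP\le\Lambda+1,
\]
and Markov's inequality gives the next statement.

\begin{result}\label{r:bound}
Let $\psi$ and $\varphi=\psi+\chi$ be admissible, with $\|\psi\|=1$. For every $R>0$, their trajectories from the same initial configuration satisfy
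\begin{equation}
 P\Big(\sup_{t\le T}|Y_t-X_t|>R\Big)\le4\eta(0)^2+\frac{1+\Lambda}{\ln(1+R/\delta)}. \label{eq:bound}
\end{equation}
Initial points at which $Y$ is undefined are counted on the left, and the last term is zero if $\delta=0$.
\end{result}

The numerical constants do not depend on $N$. Since $\eta\le\|\chi\|$, the length $\delta$ is small when $\chi$ is small in $H^1$. It is also small when $\chi$ is a branch of order one that overlaps little with $\psi$. Equation~\eqref{eq:bound} is therefore both a stability estimate and a criterion for the decoupling of branches.

\subsection{Response to a Small Perturbation}

Assume Eq.~\eqref{eq:family} and $\|\psi_0\|=1$. Define $\nabla\mathbf v_0$ and $\nabla S_1=\hbar\Imag\nabla(\psi_1/\psi_0)$ away from the nodes by the quotient rule. Then
\[
 \rho_0|\nabla\mathbf v_0|\le\frac\hbar m\big(|\psi_0||\nabla\nabla\psi_0|+|\nabla\psi_0|^2\big),\qquad
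 \rho_0|\nabla S_1|\le\hbar\big(|\psi_0||\nabla\psi_1|+|\psi_1||\nabla\psi_0|\big).
\]
Both right-hand sides are integrable over $[0,T]\times\R^N$. Along almost every background trajectory $X_t$, the equation
\begin{equation}
 \dot\xi=(\xi\cdot\nabla)\mathbf v_0+\frac{\nabla S_1}{m},\qquad\xi_0=0, \label{eq:xi}
\end{equation}
thus has integrable coefficients and a unique solution. We show that $\xi$ is the derivative of the exact flow.

Take $\psi=\psi_0$ and $\varphi=\psi_\epsilon$ above, write $Y=X^\epsilon$, and put $Z=(Y-X)/\epsilon$. Here $\Lambda$ is bounded, while $\delta$ and $\eta(0)$ are $O(\epsilon)$. By the estimates leading to Eq.~\eqref{eq:bound}, the event $\mathcal E=\Gamma\cap\{\sup_t|Z_t|\le n\}$ satisfies
\begin{equation}
 \lim_{n\to\infty}\limsup_{\epsilon\to0}P(\mathcal E^c)=0. \label{eq:tight}
\end{equation}
Fix $n$. Below, all expressions are multiplied by the indicator of $\mathcal E$, and $L^1$ and $L^2$ refer to the measure $dP\,dt$.

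For every $f\in L^2(0,T;H^1)$,
\begin{equation}
 \frac{f(Y)-f(X)-\epsilon Z\cdot\nabla f(X)}{\epsilon C}\longrightarrow0\quad\text{in }L^2. \label{eq:taylor}
\end{equation}
To see this, suppose first that $f$ is smooth and compactly supported. For small $\epsilon$, the numerator is at most a constant times $\epsilon^2$ and vanishes unless $X$ lies in a fixed ball. Equation~\eqref{eq:cancel}, applied to the indicator of that ball, proves the limit. For general $f$, Eqs.~\eqref{eq:cancel} and \eqref{eq:mu} bound the norm of the quotient by $19n(\int_0^T\|\nabla f\|^2dt)^{1/2}$, uniformly in $\epsilon$. The limit follows by density.

We also have
\[
 \frac{|w_\epsilon(Y)-\psi_1(X)|}{|C|}\le\frac{|(w_\epsilon-\psi_1)(Y)|}{|C|}+n|\epsilon|\mu_{\psi_1}\longrightarrow0\quad\text{in }L^2,
\]
and the same holds for the gradients. Using Eq.~\eqref{eq:taylor} with $f=\psi_0$ and $f=\nabla\psi_0$, we obtain
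\begin{equation}
 \frac{B-A}{\epsilon C}=\frac AC\,p+o_{L^2}(1),\qquad
 \frac{\mathbf B-\mathbf A}{\epsilon C}=\frac AC\,\mathbf q+o_{L^2}(1), \label{eq:pq}
\end{equation}
where
\[
 p=\frac{Z\cdot\nabla\psi_0+\psi_1}{\psi_0},\qquad
 \mathbf q=\frac{(Z\cdot\nabla)\nabla\psi_0+\nabla\psi_1}{\psi_0}
\]
are evaluated at $X$. Both are dominated by a function $h\in L^2$ that does not depend on $\epsilon$.

Now $|A/C-1|\le|B-A|/|C|$, which is at most $2$ and is $O(\epsilon)$ in $L^2$. By dominated convergence, $A/C$ may be replaced by $1$ in Eq.~\eqref{eq:pq}. Similarly, $|\mathbf k-\mathbf A/A|\le|\mathbf B/B-\mathbf A/A|$ is bounded in $L^2$, and it is $O(\epsilon)$ in $L^1$ by Eqs.~\eqref{eq:key} and \eqref{eq:pq}. Splitting $h$ into a bounded part and a part of small $L^2$ norm shows that $h|\mathbf k-\mathbf A/A|\to0$ in $L^1$. Equation~\eqref{eq:key} becomes
\[
 \frac1\epsilon\Big(\frac{\mathbf B}B-\frac{\mathbf A}A\Big)=\mathbf q-p\,\frac{\mathbf A}A+o_{L^1}(1)
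 =(Z\cdot\nabla)\frac{\nabla\psi_0}{\psi_0}+\nabla\frac{\psi_1}{\psi_0}+o_{L^1}(1).
\]
Its imaginary part says that $Z$ solves Eq.~\eqref{eq:xi} up to a remainder $r_\epsilon$ that tends to zero in $L^1$. Hence, on $\mathcal E$,
\[
 \sup_{t\le T}|Z_t-\xi_t|\le\exp\Big(\int_0^T|\nabla\mathbf v_0(t,X_t)|\,dt\Big)\int_0^T|r_\epsilon|\,dt.
\]
The first factor is finite almost surely and independent of $\epsilon$, and the second tends to zero in probability. Equation~\eqref{eq:tight} removes the restriction to $\mathcal E$.

\begin{result}\label{r:linear}
For every family satisfying Eq.~\eqref{eq:family}, with or without nodes,
\[
 \sup_{t\le T}\left|\frac{X^\epsilon_t-X_t}{\epsilon}-\xi_t\right|\longrightarrow0
\]
in probability with respect to $\rho_0(0)$ as $\epsilon\to0$.
\end{result}

\section{Arrival of a perturbation at the occupied configuration}
\label{sec:reach}

We now show that the deflection is not zero. In this section $V_0$ is static, has relative bound less than one, and is smooth on a connected open set $\Omega$ whose complement has measure zero. Coulomb systems of particles in three dimensions qualify. We take $V_1\in C_c^\infty(\Omega)$ static and, as in Ref.~\cite{Berndl}, take $\psi_0(0)$ and $\psi_1(0)$ in $\bigcap_kD(\Hh^k)$. We consider two situations.
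\begin{enumerate}
\item[(a)] \emph{Perturbed state.} Here $V_1=0$ and $\psi_1(0)\not\equiv0$. We put $\Omega_0=\Omega$ and $U=\{x\in\Omega:\psi_1(0,x)=0\}$. This covers a localized change of phase and a separate empty branch.
\item[(b)] \emph{Perturbed potential.} Here $N\ge2$, $\psi_1(0)=0$, and $V_1\not\equiv0$ is supported in a closed ball $\mathcal B\subset\Omega$. We assume that $\psi_0(0)$ has no zero on the support of $V_1$, and put $\Omega_0=U=\Omega\setminus\mathcal B$.
\end{enumerate}
In both cases $\Omega_0$ is connected and $V_1$ vanishes on it.

Fix any real $\epsilon$, where $\epsilon=0$ stands for the first-order theory. Up to Sec.~\ref{sec:gauss} we use units with $\hbar=2m=1$. Adding a constant to $V_0$ does not change the trajectories, so we may assume that $\Hh$ and $\Hh_\epsilon=\Hh+\epsilon V_1$ are nonnegative. The function $w=w_\epsilon$ solves $i\partial_tw=\Hh_\epsilon w+V_1\psi_0$, that is,
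\begin{equation}
 w(t)=e^{-it\Hh_\epsilon}\psi_1(0)-it\int_0^1e^{-i(1-\theta)t\Hh_\epsilon}V_1e^{-i\theta t\Hh}\psi_0(0)\,d\theta. \label{eq:duhamel}
\end{equation}
Elliptic regularity gives $D(\Hh^k)\subset H^{2k}_{\rm loc}(\Omega)$. Multiplication by $V_1$ is therefore bounded on $D(\Hh^k)$, and $D(\Hh_\epsilon^k)=D(\Hh^k)$ by induction. It follows that $\psi_0$ and $w$ are smooth on $\R\times\Omega$, and that $w$ and its time derivatives grow at most linearly in $H^2$.

\subsection{Propagation From a Remote Region}

Let $a\in U$ with $\psi_0(0,a)\ne0$. For short times, the trajectories from $a$ are classical solutions of smooth equations. We call $a$ \emph{undeflected} if there is a $t_*>0$ such that $X^\epsilon_t(a)=X_t(a)$ on $[0,t_*]$. For $\epsilon=0$ we require $\xi_t(a)=0$ on $[0,t_*]$ instead. Suppose, for a contradiction, that the undeflected points have positive measure.

Near $(0,a)$ the ratio $u$ is close to $1$. Define real functions $\alpha$ and $\sigma$ there by $\alpha+i\sigma=\epsilon^{-1}\ln u$, or by $\alpha+i\sigma=\phi$ if $\epsilon=0$. Since $V_1=0$ near $a$, Eqs.~\eqref{eq:u} and \eqref{eq:phi} read
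\begin{align}
 D_0\alpha&=-L\sigma-2\epsilon\,\nabla\alpha\cdot\nabla\sigma, \label{eq:alpha}\\
 D_0\sigma&=L\alpha+\epsilon\big(|\nabla\alpha|^2-|\nabla\sigma|^2\big). \label{eq:sigma}
\end{align}
The perturbed velocity is $\mathbf v_0+2\epsilon\nabla\sigma$, and the source in Eq.~\eqref{eq:xi} is $2\nabla\sigma$. Thus $\nabla\sigma=0$ along an undeflected trajectory.

By countable additivity, there is a set $\mathcal A$ of undeflected points, of positive measure, with a common $t_*$. We may take $\mathcal A$ inside a small ball on which $X_t$ is a diffeomorphism into $\Omega_0$ for $t\le t_*$, with Eqs.~\eqref{eq:alpha} and \eqref{eq:sigma} valid around its trajectories. After a null set is removed, every point of $\mathcal A$ is a Lebesgue density point of $\mathcal A$. The same is then true of $\mathcal A_t=X_t(\mathcal A)$.

A smooth function that vanishes on such a set has zero gradient on it, since otherwise its zero set would locally be a hypersurface. By iteration, all its spatial derivatives vanish there. Applied to $\nabla\sigma$, this shows that the right-hand side of Eq.~\eqref{eq:alpha} vanishes on $\mathcal A_t$. Initially $\alpha=\sigma=0$ on $\mathcal A$, so $\alpha=0$ on $\mathcal A_t$. Applied next to $\alpha$, it shows that the right-hand side of Eq.~\eqref{eq:sigma} vanishes, so $\sigma=0$ on $\mathcal A_t$. Hence $w$ vanishes on a subset of $\R\times\Omega_0$ of positive measure.

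Equation~\eqref{eq:duhamel} extends $w$ to a continuous $L^2$-valued function on $\Imag t\le0$, holomorphic in the interior, with $\|w(t)\|\le c(1+|t|)$. Thus $w(t)/(t-i)^2$ belongs to the Hardy space of the lower half-plane. By the Paley--Wiener and Fubini theorems, for almost every $x$ the function $t\mapsto w(t,x)/(t-i)^2$ is square integrable and has its Fourier transform supported in a half-line. By the theorem of F.~and M.~Riesz, such a function vanishes identically if it vanishes on a set of positive measure \cite{Duren}. There is therefore a set $E\subset\Omega_0$ of positive measure on which $w(t)=0$ for all real $t$, and hence for all $t$ in the lower half-plane.

The function $\Theta(s,x)=w(-is,x)$ solves $\partial_s\Theta=\nabla^2\Theta-V_0\Theta$ on $(0,\infty)\times\Omega_0$, and is smooth there by parabolic regularity. For each $s$ it vanishes almost everywhere on $E$, and hence to infinite order in $x$ at some point. We now use the spatial unique continuation theorem \cite{Lin,AV}: if a solution of a heat equation with locally bounded potential on a connected open set vanishes to infinite order in $x$ at one point at time $s$, then it vanishes on the whole set at that time. Applied to the real and imaginary parts, it gives $\Theta=0$ on $(0,\infty)\times\Omega_0$. By analytic continuation,
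\begin{equation}
 w=0\quad\text{on }\R\times\Omega_0. \label{eq:zero}
\end{equation}
In case (a) this contradicts $\psi_1(0)\not\equiv0$.

\subsection{Response to a Localized External Potential}

In case (b), Eq.~\eqref{eq:zero} says that $z=\partial_tw$ is supported in $\mathcal B$ at all times. It satisfies
\[
 i\partial_tz+\nabla^2z=(V_0+\epsilon V_1)z+V_1\partial_t\psi_0,\qquad iz(0)=V_1\psi_0(0).
\]
The norms $\|\Hh^k\psi_0(t)\|$ are conserved, so $\partial_t\psi_0$ is bounded on $\R\times\mathcal B$. Also, $|\psi_0(0)|$ is bounded below on the support of $V_1$. The right-hand side of the evolution equation is therefore bounded pointwise by a constant times $|z|+|z(0)|$.

For $\lambda>0$, define
\[
 \zeta=\frac{e^{\lambda x_1}z}{\cosh t},\qquad
 F=(i\partial_t+\nabla^2+\lambda^2-2\lambda\partial_1)\zeta
 =\frac{e^{\lambda x_1}}{\cosh t}(i\partial_t+\nabla^2)z-i\zeta\tanh t.
\]
Let $\|\cdot\|_{t,x}$ be the norm of $L^2(\R\times\R^N)$. With a constant $c$ independent of $\lambda$,
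\[
 \|F\|_{t,x}\le c\big(\|\zeta\|_{t,x}+\|\zeta(0)\|\big).
\]
The Fourier symbol of the operator defining $F$ has imaginary part $-2\lambda k_1$. Plancherel's theorem and Poincar\'e's inequality thus give
\[
 2\lambda\|\partial_1\zeta\|_{t,x}\le\|F\|_{t,x},\qquad
 \|\zeta\|_{t,x}\le\frac{d}{2\lambda}\|F\|_{t,x},
\]
where $d$ is the diameter of $\mathcal B$. For $\lambda\ge cd$ it follows that $\|F\|_{t,x}\le2c\|\zeta(0)\|$. Finally,
\[
 \frac d{dt}\|\zeta\|^2=2\Imag\int\bar\zeta\,(F+2\lambda\partial_1\zeta)\,dx.
\]
Integration over $t>0$ yields
\[
 \|\zeta(0)\|^2\le4\|\zeta\|_{t,x}\|F\|_{t,x}\le\frac{8c^2d}{\lambda}\|\zeta(0)\|^2.
\]
For large $\lambda$ this forces $V_1\psi_0(0)=0$, contrary to (b). Both cases are now settled.

\begin{result}\label{r:reach}
Assume (a) or (b). For $\rho_0(0)$-almost every $a\in U$ and every $t_*>0$, neither $\nabla S_1(t,X_t(a))$ nor $\xi_t(a)$ vanishes identically on $[0,t_*]$. For each fixed $\epsilon\ne0$, the same holds for the exact deflection $X^\epsilon_t(a)-X_t(a)$.
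\end{result}

This excludes a causal description on spacetime. Let $a$ be an interior point of $U$ with $\psi_0(0,a)\neq0$. By Eq.~\eqref{eq:phi}, $S_1$ and $\partial_tS_1$ vanish near $a$ at $t=0$. Let $g$ be any smooth Lorentzian metric in the variables $(t,x)$ for which $t=0$ is spacelike. If $\Box_gS_1=0$ held near $(0,a)$ for $t\ge0$, finite propagation speed would give $S_1=0$ in a smaller such neighborhood, contradicting Result~\ref{r:reach}. The terms correcting $\Box_gS_1=0$ in Eq.~\eqref{eq:EV} therefore cannot cancel in any such neighborhood, and no horizon of $g$ shields the particle exactly.

The conclusion can fail outside the stated situations. If the perturbation is already present at the initial point, take $\psi_0(0)$ and $\psi_1(0)$ to be real eigenfunctions with the same energy. All velocities then vanish. A time-dependent potential can also be hidden. Let $\psi_0$ have no zero on $[0,t_*]\times\mathcal B$, and choose a nonzero smooth $S_1$ compactly supported in the interior of this set. Solve the linearized continuity equation with $\rho_1(0)=0$, and define $V_1=-D_0S_1-\Khat\rho_1$. If $S_1$ is supported in a smaller ball and $t_*$ is short, then $\rho_1$ and $V_1$ stay inside $\mathcal B$. This $V_1$ is nonzero because it generates $S_1$ from zero data, yet $\nabla S_1=0$ outside $\mathcal B$.

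\subsection{A particular case: The complete Gaussian sector}
\label{sec:gauss}

Consider the free Gaussian packet, with $V_0=V_1=0$, $\rho_0=(\beta/\pi)^{N/2}e^{-\beta|x|^2}$ and $\mathbf v_0=-\dot\beta x/2\beta$. The metric of Ref.~\cite{EV} is built from $K_{\mathcal F}=\hbar^2\beta/(2m\rho_0)$. Its homogeneous equation is $\mathcal L_gS_1=0$, where
\[
 \mathcal L_gS_1=-\partial_t(K_{\mathcal F}^{-1}D_0S_1)-\nabla\cdot(\mathbf v_0K_{\mathcal F}^{-1}D_0S_1)+\frac{\rho_0}{m}LS_1.
\]
In the variables $y=\sqrt\beta\,x$ and $\tau=(\hbar/m)\int_0^t\beta\,dt'$,
\[
 D_0=\frac{\hbar\beta}{m}\partial_\tau,\qquad L=-2\beta\mathcal N,\qquad
 \mathcal N=-\tfrac12\nabla_y^2+y\cdot\nabla_y.
\]
Equation~\eqref{eq:phi} becomes $i\partial_\tau\phi=\mathcal N\phi$. Every square-integrable perturbation $\psi_1$ therefore has the expansion $\phi=\sum_{n\ge0}e^{-in\tau}\phi_n(y)$, where $\phi_n$ is a complex combination of Hermite polynomials of total degree $n$. In particular, $\partial_\tau^2S_1=-\mathcal N^2S_1$. Using the background continuity equation, we find
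\begin{equation}
 \mathcal L_gS_1=-\frac{2\beta\rho_0}{m}(\partial_\tau^2+\mathcal N)S_1
 =\frac{2\hbar\beta\rho_0}{m}\sum_{n\ge0}n(n-1)\Imag\big(e^{-in\tau}\phi_n\big).
\end{equation}
After division by $\sqrt{\rho_0}$, the sum is a Hermite expansion of a tempered distribution, so it vanishes only term by term. A term with $n\ge2$ vanishes on a time interval only if $\phi_n=0$.

\begin{result}\label{r:gauss}
A square-integrable perturbation of the free Gaussian packet satisfies $\mathcal L_gS_1=0$ throughout space on a time interval if and only if $\phi_n=0$ for all $n\ge2$. These perturbations form a real space of dimension $2N+2$, spanned by the changes of normalization and global phase, the translations and the Galilean boosts.
\end{result}

The acoustic metric assigns to the $n$th mode the frequency $\sqrt n$ in $\tau$, whereas the true frequency is $n$. The two agree only for the modes generated by these symmetries.

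\section{Conclusions}

We have replaced the dispersive equation of Ref.~\cite{EV} by an exact local one and determined what it implies for Bohmian trajectories. In the situations (a) and (b), a remote perturbation changes the phase gradient at almost every occupied configuration within an arbitrarily short time. An empty branch is thus never exactly decoupled. Its effect is nevertheless controlled by the overlap length $\delta$, and for small perturbations it is given by Eq.~\eqref{eq:xi}. These last two statements hold for all states in the domain of a Coulomb Hamiltonian, with any number of particles and any nodal set.

Some limits should be noted. Result~\ref{r:flow} gives uniqueness among ensembles distributed as $|\psi|^2$; for rough wave functions it does not exclude other individual solutions of the guidance equation. Equation~\eqref{eq:bound} is informative only when $R/\delta$ is exponentially large in $\Lambda$, and we do not know whether its logarithm is optimal. Result~\ref{r:reach} assumes smooth states and static potentials, and it gives no lower bound on the size of the deflection.

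\end{document}
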